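\documentclass[10pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\RHom}{\mathbb{R}\underline{Hom}}
\newcommand{\h}{\underline{h}}
\newenvironment{pf}{\par\textit{Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Stacks over $S$-sites:\\ An elementary construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B. To\"en and G. Vezzosi which attaches a model category of stacks to every simplicially enriched category with a topology.

The proof rests on one lemma. It transfers implications between countable lifting conditions from simplicial sets to pre-stacks, and it is proved by choosing a single sequence of morphisms in the site. The local model structure, its properness, its left exactness and its internal $Hom$'s then follow from the corresponding facts about simplicial sets. We use no hypercovers, no Boolean localization, no $\infty$-topos theory, and no result on simplicial presheaves over ordinary sites.

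From the same lemma we then derive the description of stacks by hyperdescent, and the bijection between topologies and $t$-complete left exact Bousfield localizations.
\end{abstract}

\medskip

\textsf{MSC-class:} $18$F$10$; $18$N$40$; $55$U$35$.

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{tv}, the existence of the model category of stacks over an $S$-site, and of the classification of $S$-topologies that accompanies it. We first recall the statements and then explain the method.

\begin{center}\textbf{Stacks and topologies}\end{center}

Let $T$ be a small $S$-category, i.e. a small category enriched in simplicial sets. A \textit{pre-stack} on $T$ is a simplicial functor $T^{op}\to SSet$. Pre-stacks form a model category $SPr(T)$, with objectwise equivalences and fibrations. An \textit{$S$-topology} on $T$ is a Grothendieck topology $\tau$ on $\Ho(T)$, and the pair $(T,\tau)$ is an \textit{$S$-site}. Pre-stacks over an $S$-site have homotopy sheaves, and the morphisms which induce isomorphisms on them are the \textit{local equivalences}.

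The main theorem is the following (\cite[Thm. 3.4.1, Prop. 3.4.10, Cor. 3.6.2]{tv}).

\begin{thm}\emph{(Thm. \ref{exist} and Cor. \ref{conseq})}\label{A}
For every small $S$-site $(T,\tau)$ the following hold.
\begin{enumerate}
\item The cofibrations of $SPr(T)$ and the local equivalences define a proper, simplicial, cofibrantly generated model category $SPr_{\tau}(T)$. It is the left Bousfield localization of $SPr(T)$ at the local equivalences, and also at a set of them.
\item Homotopy cartesian squares of $SPr(T)$ remain homotopy cartesian in $SPr_{\tau}(T)$.
\item The category $\Ho(SPr_{\tau}(T))$ is cartesian closed.
\end{enumerate}
\end{thm}

We also recover the injective variant \cite[Prop. 3.6.1]{tv}, and the fact that the local objects are the pre-stacks with hyperdescent (Proposition \ref{hyper}). The companion result \cite[Thm. 3.8.3]{tv} determines which localizations are obtained in this way.

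\begin{thm}\emph{(Thm. \ref{class})}\label{B}
Every $SPr_{\tau}(T)$ is $t$-complete. Every $t$-complete left exact Bousfield localization of $SPr(T)$ equals $SPr_{\tau}(T)$ for exactly one $S$-topology $\tau$.
\end{thm}

\begin{center}\textbf{Transfer from simplicial sets}\end{center}

The difficulty in Theorem \ref{A} is to show that local equivalences behave like equivalences of simplicial sets, above all with respect to push-outs. This would be immediate if they could be checked on stalks, but a site may have no points. We get around this by two observations.

The first is that being a local equivalence depends only on the restriction to the ordinary category $T_{0}$ underlying $T$. It says that certain maps of presheaves of \textit{sets} on $T_{0}$ are locally surjective. No question of homotopy coherence therefore arises.

The second is that a countable piece of a stalk is enough. Suppose that an implication between conditions of this kind fails for pre-stacks, so that some sieve $R$ on an object $x$ is not covering. We choose a sequence $x\leftarrow x_{1}\leftarrow x_{2}\leftarrow\cdots$ in $T_{0}$, solving at each step one of the lifting problems of the hypothesis, while keeping the pull-back of $R$ non-covering. The colimit along this sequence is a counterexample made of simplicial sets. This is Lemma \ref{transfer}. Once it is available, the model structure follows from Kan's recognition theorem.

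\begin{center}\textbf{Organization of the paper}\end{center}

\textsf{Section 2} contains the definitions and the general facts about model categories that we assume. In \textsf{Section 3} we prove the transfer lemma and Theorem \ref{A}; the whole proof occupies \S\S 3.1--3.3. The rest of that section treats homotopy diagonals and hyperdescent. \textsf{Section 4} proves Theorem \ref{B}. The later parts of \cite{tv} (model sites, the Giraud theorem, \'etale $K$-theory) are not discussed.

\begin{center}\textbf{Related works}\end{center}

To\"en and Vezzosi localize $SPr(T)$ at a set of hypercovers and then identify the equivalences, following ideas of \cite{dhi} among others. This requires an induction over coskeleta, a construction of hypercovers of controlled size, and an adaptation of the push-out argument of \cite{ja}. A second route is due to C. Rezk \cite[\S\S 10--11]{re} and J. Lurie \cite[\S\S 6.2.2, 6.5]{lu}. One localizes at covering sieves, proves that this localization is left exact, develops truncation and connectivity in the resulting higher topos, and localizes a second time. M. Anel, G. Biedermann, E. Finster and A. Joyal \cite{abfj} extend Theorem \ref{B} to all $\infty$-topoi through their theory of acyclic classes and congruences. The simplification offered here is that, for Theorem \ref{A}, Lemma \ref{transfer} takes the place of each of these developments. Even the existence theorem for Bousfield localizations is not needed.

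For ordinary sites the model structure is due to A. Joyal \cite{jo} and J. F. Jardine \cite{ja}, and the idea of transferring statements from simplicial sets is well established. It is carried out by Boolean localization in \cite{jo,ja2}, and by categorical logic in the work of T. Beke \cite{be} and Z. L. Low \cite{lo}. Beke's paper is the closest to ours in method. It uses the completeness theorem of M. Makkai and G. Reyes \cite{mr} for countable geometric theories. Our Lemma \ref{transfer} is a form of that principle, and its proof is an argument of the kind introduced by H. Rasiowa and R. Sikorski \cite{rasi}. What we add is a formulation which applies to $S$-sites as they stand and has a direct proof of a few lines. The generating trivial cofibrations in \S 3.3 are built as in J. Smith's proof of \cite[Thm. 1.7]{be}, and Lemma \ref{bounded} is a version of the usual bounded subobject argument.

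Restriction to $T_{0}$ was used by G. Raptis and F. Strunk \cite{rs}. They start from a topology on $T_{0}$ with enough points, and they appeal to the theorems of \cite{tv} in order to obtain a topology on $\Ho(T)$. Characterizations of local equivalences by iterated diagonals or by lifting properties appear in \cite{tv,di,abfj}. The arguments with diagonals and truncated objects in Section 4 are adapted from higher topos theory \cite{re,lu,abfj}, and the second half of Proposition \ref{hyper} follows the pattern of \cite{dhi} and \cite[\S 6.5.3]{lu}. We give full proofs of these points. Only definitions are taken from \cite{tv}.

\medskip

\noindent\textbf{Notations and conventions.} A universe is fixed, and $T$ is small with respect to it. Weak equivalences are called \textit{equivalences}, and $[-,-]$ denotes morphisms in $\Ho(SPr(T))$. Homotopy fibered products $\times^{h}$ and derived mapping spaces $\RHom$ are computed in $SPr(T)$ unless we say otherwise. Finite sets count as countable. We use freely the classical homotopy theory of simplicial sets \cite{gj} and the basic theory of model categories \cite{ho,hi}.

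\section{Review of pre-stacks}

This section fixes the terminology and states the general results on which we rely. None of these results involves a topology.

\subsection{Model categories of pre-stacks}\label{review}

The categories $T_{0}$ and $\Ho(T)$ have the same objects as $T$. Their morphisms are, respectively, the vertices and the connected components of the simplicial sets $\uHom_{T}(y,x)$. We put $\h_{x}=\uHom_{T}(-,x)$, so that $\uHom(\h_{x},F)=F(x)$ for every pre-stack $F$. A simplicial set is regarded as a constant pre-stack.

The category $SPr(T)$ is locally presentable. With objectwise equivalences and fibrations it is a proper simplicial model category, whose cofibrations are generated by
$$I_{\mathrm{proj}}=\{\partial\Delta^{n}\times\h_{x}\longrightarrow\Delta^{n}\times\h_{x}\ |\ n\geq 0,\ x\in T\}.$$
Limits, colimits and their homotopy versions are computed objectwise.

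For a set $I$ of morphisms, $I$-inj is the class of morphisms with the right lifting property with respect to $I$. The class $I$-cell consists of the transfinite compositions of push-outs of elements of $I$, and $I$-cof consists of their retracts. The following is Kan's recognition theorem \cite[Thm. 2.1.19]{ho}.

\begin{thm}\label{kan}
Let $I$ and $J$ be sets of morphisms in a locally presentable category, and let $W$ be a class of morphisms closed under retracts and satisfying two-out-of-three. Assume that
$$J\textrm{-cell}\subset W\cap I\textrm{-cof},\qquad I\textrm{-inj}=W\cap J\textrm{-inj}.$$
Then $W$ is the class of equivalences of a model structure with generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{thm}

Let $\Sigma$ be a class of morphisms of $SPr(T)$. A pre-stack $X$ is \textit{$\Sigma$-local} if $\RHom(-,X)$ inverts $\Sigma$. Let $V$ be the class of morphisms inverted by $\RHom(-,X)$ for all $\Sigma$-local $X$. The \textit{left Bousfield localization} at $\Sigma$ is the model structure with the cofibrations of $SPr(T)$ and with equivalences $V$. Its fibrant objects are the objectwise fibrant local objects. Its homotopy category is the full reflective subcategory of $\Ho(SPr(T))$ formed by the local objects, and mapping spaces between local objects are unchanged. The class $V$ is stable under homotopy colimits, and local objects are stable under homotopy limits. An element of $V$ between local objects is an objectwise equivalence. For all this see \cite[Ch. 3, 4]{hi}.

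\subsection{Homotopy sheaves}\label{sheaves}

Let $\tau$ be an $S$-topology on $T$, and let $x\in T$. The category $\Ho(T/x)$ of \cite[\S 2.5]{tv} has as objects the pairs $(y,u)$ with $u:y\to x$ in $T_{0}$. A morphism $(z,w)\to(y,u)$ is represented by a morphism $v:z\to y$ of $T_{0}$ together with a path from $w$ to $uv$. A sieve on $(y,u)$ is covering when its image in $\Ho(T)$ generates a covering sieve on $y$.

For a pre-stack $F$, let $\pi_{0}^{\tau}(F)$ be the sheaf on $\Ho(T)$ associated with $y\mapsto\pi_{0}(F(y))$. For a vertex $s$ of $F(x)$ and $n\geq 1$, let $\pi_{n}^{\tau}(F,s)$ be the sheaf on $\Ho(T/x)$ associated with $(y,u)\mapsto\pi_{n}(F(y),u^{*}s)$.

\begin{df}\emph{(\cite[Def. 3.1.3, 3.3.2]{tv})}\label{dloc}
A morphism $f:F\to G$ of pre-stacks is a \emph{covering} if $\pi_{0}^{\tau}(f)$ is an epimorphism of sheaves. It is a \emph{local equivalence} if $\pi_{0}^{\tau}(f)$ and all the maps $\pi_{n}^{\tau}(F,s)\to\pi_{n}^{\tau}(G,fs)$ are isomorphisms. We write $W$ for the class of local equivalences.
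\end{df}

\section{The model category of stacks}

In this section an $S$-site $(T,\tau)$ is fixed. We prove the transfer lemma, deduce the properties of $W$ from it, and construct the local model structures. We then describe the local objects.

\subsection{The transfer lemma}

The functor $T_{0}\to\Ho(T)$ is full and bijective on objects, so the image $[R]$ of a sieve $R$ of $T_{0}$ is a sieve of $\Ho(T)$. We say that $R$ is \textit{covering} when $[R]$ is. Maximal sieves are covering, and we need just one other property.

\begin{lem}\label{step}
Let $R$ and $S$ be sieves on $x$ in $T_{0}$. If $S$ is covering and $R$ is not, then there is $u\in S$ such that $u^{*}R$ is not covering.
\end{lem}

\begin{pf}
Otherwise $[u]^{*}[R]$, which contains $[u^{*}R]$, is covering for every $[u]\in[S]$. Then $[R]$ is covering, by the local character of $\tau$.
\end{pf}

Let $C$ be a category with countably many morphisms. A diagram $A\in SSet^{C}$ is \textit{countable} if it has countably many simplices in all. Countably many simplices generate a countable subdiagram, so every diagram is the filtered union of its countable subdiagrams.

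\begin{df}\label{dtest}
\begin{enumerate}
\item A \emph{test} is a natural transformation $\alpha:P\to Q$ between functors $SSet^{C}\to Set$ which preserve filtered colimits and send countable diagrams to countable sets.
\item An \emph{$\alpha$-problem} in a diagram $A$ is an element of $Q(A)$. Given a morphism $A\to B$, the problem is \emph{solved in $B$} if its image in $Q(B)$ comes from $P(B)$. The diagram $A$ \emph{passes} $\alpha$ if $P(A)\to Q(A)$ is surjective.
\item A functor $D:T_{0}^{op}\to SSet^{C}$ \emph{passes $\alpha$ locally} if, for every object $x$ and every $\alpha$-problem $q$ in $D(x)$, the following sieve is covering:
$$R(q)=\{u:y\to x\ |\ u^{*}q\ \textrm{is solved in}\ D(y)\}.$$
\end{enumerate}
\end{df}

Since $P$ and $Q$ preserve filtered colimits, we have the following finiteness property.
\begin{itemize}
\item[$(*)$] If a problem in $A$ is solved in $B$, then it is solved in a subdiagram of $B$ generated by the image of $A$ and finitely many further simplices.
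\end{itemize}

\begin{lem}\emph{(Transfer)}\label{transfer}
Let $\alpha$ and $\beta$ be tests on $SSet^{C}$ such that every diagram passing $\alpha$ passes $\beta$. Then every $D:T_{0}^{op}\to SSet^{C}$ passing $\alpha$ locally passes $\beta$ locally.
\end{lem}

\begin{pf}
Suppose that $b$ is a $\beta$-problem in $D(x)$ such that $R=R(b)$ is not covering. It is the image of a $\beta$-problem $b_{0}$ in some countable subdiagram $A_{0}\subset D(x)$. Fix a surjection $n\mapsto(m(n),k(n))$ from $\mathbb{N}$ onto $\mathbb{N}\times\mathbb{N}$ with $m(n)\leq n$.

We construct a sequence $x=x_{0}\leftarrow x_{1}\leftarrow\cdots$ in $T_{0}$, such that the pull-back $R_{n}$ of $R$ to $x_{n}$ is never covering. Along with it we construct countable subdiagrams $A_{n}\subset D(x_{n})$, each mapped into the next by restriction. As soon as $A_{n}$ is defined, we number its countably many $\alpha$-problems.

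At step $n$, let $q$ be the image in $A_{n}$ of the problem numbered $k(n)$ in $A_{m(n)}$. (If there is no such problem, repeat $x_{n}$ and $A_{n}$.) Viewed in $D(x_{n})$, the problem $q$ has a covering sieve $R(q)$. By Lemma \ref{step} this sieve contains some $u:x_{n+1}\to x_{n}$ such that $u^{*}R_{n}$ is not covering. Then $q$ is solved in $D(x_{n+1})$. By $(*)$, it is solved in a countable subdiagram $A_{n+1}$ containing the image of $A_{n}$.

Let $A=\mathrm{colim}_{n}A_{n}$. Every $\alpha$-problem in $A$ comes from some $A_{m}$ and has been solved at a later stage. So $A$ passes $\alpha$, and therefore $\beta$. It follows that $b_{0}$ is solved in $A$, hence in some $A_{n}$, hence in $D(x_{n})$. This means that $x_{n}\to x$ belongs to $R$. Then $R_{n}$ is the maximal sieve, which is covering, a contradiction.
\end{pf}

The coproduct of countably many tests is a test, which is passed (resp. passed locally) exactly when each summand is. So the lemma allows countably many hypotheses. A test which is passed by every $D(x)$ is passed locally. Finally, a test may be precomposed with any functor between diagram categories that preserves filtered colimits and countability. Examples are finite limits, finite colimits, $Ex^{\infty}$, $(-)^{\Delta^{1}}$, and the diagonal of a bisimplicial set.

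\subsection{Properties of local equivalences}

Each of the following conditions on a morphism $f:A\to B$ of simplicial sets is expressed by a test.
\begin{itemize}
\item \textit{Monomorphism.} Use the diagonals $A_{n}\to A_{n}\times_{B_{n}}A_{n}$.
\item \textit{Kan fibration.} Use the maps $A_{n}\to Hom(\Lambda^{n,k},A)\times_{Hom(\Lambda^{n,k},B)}B_{n}$.
\item \textit{Equivalence.} Put
$$P(f)=\pi_{0}(A)\sqcup\coprod_{n\geq 1,\ a\in A_{0}}\pi_{n}(A,a),\qquad
Q(f)=\pi_{0}(B)\sqcup\coprod_{n\geq 1,\ a\in A_{0}}\pi_{n}(B,fa).$$
These functors preserve filtered colimits and countability, as one sees by computing homotopy groups with $Ex^{\infty}$. The morphism $f$ is an equivalence if and only if $P(f)\to Q(f)$ is bijective. So we use the coproduct $\omega$ of $P\to Q$ and of its diagonal $P\to P\times_{Q}P$.
\end{itemize}

By restriction to $T_{0}$, a $C$-diagram of pre-stacks gives a functor $T_{0}^{op}\to SSet^{C}$, to which Definition \ref{dtest} applies. For instance, a morphism of pre-stacks is a covering if and only if it passes the test $\pi_{0}(A)\to\pi_{0}(B)$ locally.

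\begin{lem}\label{unwind}
A morphism $f:F\to G$ of pre-stacks lies in $W$ if and only if it passes $\omega$ locally.
\end{lem}

\begin{pf}
A map of presheaves of sets induces an isomorphism of associated sheaves if and only if both it and its diagonal are locally surjective. This settles the summand $\pi_{0}$.

For $n\geq 1$, apply the same criterion on $\Ho(T/x)$, with base point $s\in F(x)_{0}$. A section to be lifted over $(y,u)$ is an $\omega$-problem $q$ in $f(y)$ based at $u^{*}s$. Every morphism to $(y,u)$ is the composite of an isomorphism $(z,w)\to(z,uv)$, given by a path and lying over $\mathrm{Id}_{z}$, with a morphism $(z,uv)\to(y,u)$ given by some $v$ in $T_{0}$. Hence the sieve on which the section lifts has image $[R(q)]$ in $\Ho(T)$, and it is covering exactly when $R(q)$ is. Every based $\omega$-problem occurs in this way, as we may take $u=\mathrm{Id}$.
\end{pf}

\begin{prop}\label{closure}
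\begin{enumerate}
\item The class $W$ contains the objectwise equivalences, satisfies two-out-of-three, and is closed under retracts and finite products.
\item The push-out of $f\in W$ along $g$ lies in $W$ if $f$ or $g$ is a monomorphism.
\item The pull-back of $f\in W$ along $g$ lies in $W$ if $f$ or $g$ is an objectwise fibration.
\item The class $W$ is closed under filtered colimits and transfinite compositions.
\end{enumerate}
\end{prop}

\begin{pf}
Objectwise equivalences pass $\omega$ locally. Each of the other assertions in (1)--(3) is an implication between tests on a finite diagram, and it is true for simplicial sets. So it follows from Lemmas \ref{transfer} and \ref{unwind}. For example, in (2) the diagrams have the form $B\stackrel{f}{\leftarrow}A\stackrel{g}{\rightarrow}A'$. The test $\alpha$ says that $f$ is an equivalence and that $f$ (in the other case, $g$) is a monomorphism. The test $\beta$ is $\omega$ applied to $A'\to B\sqcup_{A}A'$.

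For (4), a problem $q$ in a filtered colimit is the image of a problem $q'$ in one of the terms, and $R(q)\supset R(q')$. The case of transfinite compositions follows by induction, using (1).
\end{pf}

Fix an infinite cardinal $\kappa$ at least equal to the total number of simplices of all the $\uHom_{T}(y,x)$. Call a pre-stack \textit{bounded} if it has at most $\kappa$ simplices in all, and call an arrow bounded if its source and target are. Any $\kappa$ simplices of a pre-stack generate a bounded subobject, namely the image of a coproduct of $\kappa$ objects $\Delta^{n}\times\h_{x}$.

\begin{lem}\label{bounded}
Every bounded subarrow $f_{0}$ of a local equivalence $f$ is contained in a bounded subarrow of $f$ which is a local equivalence.
\end{lem}

\begin{pf}
Let $f_{n}\subset f$ be bounded. Each $f_{n}(y)$ is a filtered union of at most $\kappa$ countable subarrows, so it has at most $\kappa$ problems for $\omega$. By $(*)$ there is a bounded $f_{n+1}$, with $f_{n}\subset f_{n+1}\subset f$, such that for all $y$ every problem in $f_{n}(y)$ which is solved in $f(y)$ is solved in $f_{n+1}(y)$. The union $f'$ of the $f_{n}$ is bounded. A problem in $f'(y)$ is solved in $f'(y)$ if and only if it is solved in $f(y)$. So a problem $q$ in $f'(x)$ has the same sieve $R(q)$ for $f'$ as for $f$, and $f'\in W$.
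\end{pf}

\subsection{The local model structures}

Let $I_{\mathrm{inj}}$ be a set of representatives, containing $I_{\mathrm{proj}}$, for the bounded monomorphisms. Any monomorphism is obtained by adjoining bounded subobjects $B$ one at a time, and $F\subset F\cup B$ is a push-out of $F\cap B\subset B$. So $I_{\mathrm{inj}}$-cof is the class of all monomorphisms.

\begin{thm}\label{exist}
Let $I$ be $I_{\mathrm{proj}}$ or $I_{\mathrm{inj}}$. The category $SPr(T)$ has a proper, simplicial, cofibrantly generated model structure with cofibrations $I$\emph{-cof} and equivalences $W$. For $I=I_{\mathrm{inj}}$ it is a monoidal model category for the direct product.
\end{thm}

\begin{pf}
The elements of $I$-cof are monomorphisms, and those of $I$-inj are objectwise trivial fibrations. The elements of $I$ are bounded and have cofibrant sources.

Consider a commutative square $i\to w$, where $i:K\to L$ is in $I$ and $w:A\to B$ is a bounded local equivalence. Up to isomorphism these squares form a set. For each of them, choose successively factorizations
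$$K\longrightarrow A'\longrightarrow A,\qquad A'\sqcup_{K}L\longrightarrow B'\longrightarrow B$$
into an element of $I$-cof followed by an element of $I$-inj. The resulting $j:A'\to B'$ is in $I$-cof and has cofibrant source. It lies in $W$ by two-out-of-three, and the square factors as $i\to j\to w$. Let $J$ be the set of these $j$.

We check the hypotheses of Theorem \ref{kan}. Proposition \ref{closure} gives the conditions on $W$, as well as $J\textrm{-cell}\subset W\cap I\textrm{-cof}$. The inclusion $I\textrm{-inj}\subset W\cap J\textrm{-inj}$ is clear. Conversely, let $f\in W\cap J\textrm{-inj}$. By Lemma \ref{bounded}, any square $i\to f$ with $i\in I$ factors through a bounded local equivalence, and hence as $i\to j\to f$ with $j\in J$. A lifting in the square $j\to f$ gives one in $i\to f$. So $f\in I$-inj, and the model structure exists.

Its fibrations are objectwise fibrations, since the maps $\Lambda^{n,k}\times\h_{x}\to\Delta^{n}\times\h_{x}$ are trivial cofibrations. Properness now follows from Proposition \ref{closure} (2) and (3).

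Finally, let $A\to B$ and $K\to L$ be monomorphisms, the first one in $W$. The two morphisms
$$A\times L\longrightarrow(A\times L)\cup(B\times K),\qquad A\times L\longrightarrow B\times L$$
lie in $W$, by Proposition \ref{closure} (1) and (2). Hence so does the monomorphism $(A\times L)\cup(B\times K)\to B\times L$. This shows that the injective structure is monoidal. Taking one of the two monomorphisms to be constant shows that both structures are simplicial; the part of that axiom which concerns only projective cofibrations already holds in $SPr(T)$.
\end{pf}

We write $SPr_{\tau}(T)$ for the model category obtained from $I_{\mathrm{proj}}$. The next statement completes the proof of Theorem \ref{A}.

\begin{cor}\label{conseq}
\begin{enumerate}
\item $SPr_{\tau}(T)$ is the left Bousfield localization of $SPr(T)$ at $W$, and also at the set $J$.
\item The identity $SPr(T)\to SPr_{\tau}(T)$ preserves homotopy cartesian squares.
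\item $\Ho(SPr_{\tau}(T))$ is cartesian closed.
\end{enumerate}
\end{cor}

\begin{pf}
(1) A fibrant object of $SPr_{\tau}(T)$ is objectwise fibrant and $W$-local, hence $J$-local. Conversely, let $X$ be objectwise fibrant and $J$-local. Each $j\in J$ is a cofibration between cofibrant objects, so $\uHom(j,X)$ is a trivial fibration, and in particular is surjective. Thus $X$ is fibrant in $SPr_{\tau}(T)$. The assertion follows, because the equivalences of a simplicial model category are detected by derived mapping spaces into fibrant objects.

(2) Up to objectwise equivalence, a homotopy cartesian square of $SPr(T)$ is the pull-back of an objectwise fibration $F\to H$ along some $G\to H$. Factor the latter as a local equivalence $G\to G'$ followed by a fibration $G'\to H$ of $SPr_{\tau}(T)$. By right properness, $F\times_{H}G'$ is the homotopy fibered product in $SPr_{\tau}(T)$. By Proposition \ref{closure} (3), $F\times_{H}G\to F\times_{H}G'$ lies in $W$.

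(3) Finite products preserve $W$, so they compute products in the homotopy category, which is the same for both model structures. The functor $F\times-$ has the right adjoint sending $G$ to $x\mapsto\uHom(F\times\h_{x},G)$. It preserves monomorphisms and $W$, so it is left Quillen for the injective structure. The derived right adjoint is the required internal $Hom$.
\end{pf}

We denote by $F\to aF$ a fibrant replacement in $SPr_{\tau}(T)$. By (2), a morphism of diagrams consisting of local equivalences induces a local equivalence on homotopy fibered products.

\subsection{Homotopy diagonals and hyperdescent}

The \textit{homotopy diagonal} of a morphism $f:F\to G$ is $\delta f:F\to F\times^{h}_{G}F$. Its iterates are written $\delta^{n}f$, with $\delta^{0}f=f$. For simplicial sets, the homotopy fibers of $\delta f$ are the spaces of paths between two points of a homotopy fiber of $f$. By induction one obtains two familiar facts about a morphism $f$ of simplicial sets.
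\begin{itemize}
\item[(D1)] $f$ is an equivalence if and only if every $\delta^{n}f$ is surjective on $\pi_{0}$.
\item[(D2)] The homotopy fibers of $f$ are $n$-truncated if and only if $\delta^{n+2}f$ is an equivalence.
\end{itemize}

\begin{lem}\label{diag}
A morphism $f$ of pre-stacks lies in $W$ if and only if every $\delta^{n}f$ is a covering. In particular $W$ is stable under $\delta$.
\end{lem}

\begin{pf}
On morphisms of simplicial sets, $\delta$ has a functorial model: apply $Ex^{\infty}$, and then send $A\to B$ to $A\to A\times_{B}B^{\Delta^{1}}\times_{B}A$. This functor preserves filtered colimits and countability. Applied objectwise, it computes the restriction to $T_{0}$ of the homotopy diagonal of a morphism of pre-stacks. So (D1) is an equivalence between two tests, and Lemma \ref{transfer} applies in both directions.
\end{pf}

Let $U_{*}$ be a simplicial object of $SPr(T)/Z$. We write $M_{n}(U/Z)$ for its $n$-th matching object in this category. The derived matching object is
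$$\mathbb{R}M_{n}(U/Z)\simeq U_{*}^{\mathbb{R}\partial\Delta^{n}}\times^{h}_{Z^{\mathbb{R}\partial\Delta^{n}}}Z,$$
where $(-)^{\mathbb{R}\partial\Delta^{n}}$ is the derived matching object in $SPr(T)$, a finite homotopy limit, and $Z$ is viewed as a constant simplicial object. The diagonal $|U_{*}|$ is a model for the homotopy colimit of $U_{*}$.

As in \cite[Def. 3.2.3, 3.4.8]{tv}, $U_{*}$ is a \textit{hypercover} of $Z$ if every $U_{n}\to\mathbb{R}M_{n}(U/Z)$ is a covering. It is \textit{semi-representable} if every $U_{n}$ is objectwise equivalent to a coproduct of objects $\h_{y}$. A pre-stack \textit{has hyperdescent} if it is local with respect to the morphisms $|U_{*}|\to\h_{x}$, for all $x$ and all semi-representable hypercovers $U_{*}$ of $\h_{x}$. The next result is not used elsewhere in the paper.

\begin{prop}\label{hyper}
A pre-stack is $W$-local if and only if it has hyperdescent.
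\end{prop}

\begin{pf}
We first show that $|U_{*}|\to Z$ lies in $W$ for every hypercover, so that $W$-local objects have hyperdescent. We may take $U_{*}$ Reedy fibrant over $Z$. A Kan fibration is surjective onto each component that it meets, so the coverings $U_{n}\to M_{n}(U/Z)$ are locally surjective on $m$-simplices for every $m$. For an augmented simplicial object of $SSet$, the surjectivity of all these maps says that each simplicial set $[n]\mapsto(U_{n})_{m}$ maps by a trivial fibration to the discrete set $Z_{m}$. This implies that $|U_{*}|\to Z$ is an equivalence, and Lemma \ref{transfer} gives the claim.

Conversely, let $X$ have hyperdescent. All the iterated diagonals of $X\to aX$ are local equivalences between objects with hyperdescent. By (D1), it is enough to prove that any such local equivalence $g:Y\to Z$ is objectwise surjective on $\pi_{0}$. We may take $g$ to be an objectwise fibration. Given $s:\h_{x}\to Z$, put $E=Y\times_{Z}\h_{x}$. The projection $E\to\h_{x}$ lies in $W$.

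We define a simplicial object $U_{*}$ over $E$ by induction on the degree. Let $N_{n}$ be the coproduct of one copy of $\h_{y}$ for each $y$ and each vertex of $M_{n}(U/E)(y)$, and let $L_{n}U$ be the latching object. Choose a factorization in $SPr(T)$
$$L_{n}U\sqcup N_{n}\longrightarrow U_{n}\longrightarrow M_{n}(U/E)$$
into a trivial cofibration and a fibration. Then $U_{*}$ is Reedy cofibrant, and Reedy fibrant over $E$. The degeneracies give morphisms $\coprod_{[n]\twoheadrightarrow[k]}N_{k}\to U_{n}$. They form a morphism between Reedy cofibrant diagrams indexed by the degeneracy operators. If it is an objectwise equivalence in degrees $<n$, then it is one on the $n$-th latching objects, and so in degree $n$. Hence $U_{*}$ is semi-representable.

The morphism $U_{n}\to M_{n}(U/E)$ is objectwise surjective on vertices, and $\mathbb{R}M_{n}(U/E)\to\mathbb{R}M_{n}(U/\h_{x})$ lies in $W$ by Corollary \ref{conseq} (2). So $U_{*}$ is a hypercover of $\h_{x}$. The restriction of $s$ to $|U_{*}|$ lifts to $Y$ through $E$. By hyperdescent, $[\h_{x},Y]\simeq[|U_{*}|,Y]$ and $[\h_{x},Z]\simeq[|U_{*}|,Z]$. Therefore the class of $s$ comes from $\pi_{0}(Y(x))$.
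\end{pf}

\section{Topologies and left exact localizations}

In this section we prove Theorem \ref{B}. We associate a topology $\tau$ with any left exact localization, and we show that the localization has the same truncated objects as $SPr_{\tau}(T)$.

The definitions are those of \cite[\S\S 3.7, 3.8]{tv}. A left Bousfield localization $M$ of $SPr(T)$ at a set of morphisms is \textit{left exact} if the identity $SPr(T)\to M$ preserves homotopy cartesian squares. An object of a model category is \textit{$n$-truncated} if all mapping spaces into it are $n$-truncated, and \textit{truncated} if this holds for some $n\geq 0$. A model category is \textit{$t$-complete} if a morphism of its homotopy category is invertible as soon as it induces bijections on morphisms into every truncated object.

\subsection{The topology of a left exact localization}

Let $M$ be a left exact localization of $SPr(T)$, and let $V$ be its class of equivalences. By left exactness, $V$ is stable under homotopy base change. The following is a converse.

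\begin{lem}\label{fiber}
A morphism $f:F\to G$ lies in $V$ if its homotopy base changes along all morphisms $\h_{x}\to G$ do.
\end{lem}

\begin{pf}
We may take $f$ to be an objectwise fibration. Call an object $Z$ over $G$ \textit{good} if $Z\times_{G}F\to Z$ lies in $V$. Pull-back along $f$ preserves colimits, monomorphisms and objectwise equivalences, and $V$ is stable under homotopy colimits. So good objects are stable under objectwise equivalences, push-outs along monomorphisms, and unions of chains. The empty pre-stack is good, and so is every $\Delta^{n}\times\h_{x}$ over $G$. By induction on $n$, every $\partial\Delta^{n}\times\h_{x}$ over $G$ is good. Hence all $I_{\mathrm{proj}}$-cell complexes over $G$ are good, and one of them maps to $G$ by an objectwise equivalence.
\end{pf}

For a sieve $R$ on $x$ in $\Ho(T)$, let $\h_{R}\subset\h_{x}$ be the objectwise union of the components belonging to $R$. This inclusion is an objectwise fibration, and its pull-back along $u:\h_{y}\to\h_{x}$ is $\h_{u^{*}R}$. We say that $R$ is \textit{$\tau_{M}$-covering} if $\h_{R}\to\h_{x}$ lies in $V$.

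\begin{lem}\label{top}
The $\tau_{M}$-covering sieves form a Grothendieck topology on $\Ho(T)$.
\end{lem}

\begin{pf}
Maximal sieves are covering, and covering sieves are stable under pull-back. Let $R$ be covering, and let $S$ be a sieve such that $u^{*}S$ is covering for all $u\in R$. By Lemma \ref{fiber}, $\h_{R\cap S}\to\h_{R}$ lies in $V$, and so $\h_{R\cap S}\to\h_{x}$ does. The base change of the latter to $\h_{S}$ is $\h_{R\cap S}\to\h_{S}$. By two-out-of-three, $\h_{S}\to\h_{x}$ lies in $V$.
\end{pf}

\begin{lem}\label{key}
A morphism $f:F\to G$ lies in $V$ if and only if $f$ is a $\tau_{M}$-covering and $\delta f$ lies in $V$.
\end{lem}

\begin{pf}
Take $f$ to be an objectwise fibration, and factor it as
$$F\stackrel{e}{\longrightarrow}G'\stackrel{m}{\longrightarrow}G,$$
where $G'$ is its image, objectwise a union of components of $G$. The pull-back of $m$ along $s:\h_{x}\to G$ is $\h_{R}\to\h_{x}$, where $R$ is the sieve on which the class of $s$ lifts to $F$. By Lemma \ref{fiber}, $m\in V$ if and only if $f$ is a $\tau_{M}$-covering. Moreover, $\delta f$ is a section of the projection $p:F\times_{G}F\to F$, so $\delta f\in V$ if and only if $p\in V$.

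If $f\in V$, then its base changes $e$ and $p$ lie in $V$, and so does $m$ by two-out-of-three. Conversely, suppose that $m$ and $p$ lie in $V$. Any morphism $\h_{x}\to G'$ lifts to $F$, so the base change of $e$ along it is a base change of $p$. By Lemma \ref{fiber} we get $e\in V$, and hence $f\in V$.
\end{pf}

\subsection{The correspondence}

In any left Bousfield localization of $SPr(T)$, a local object $X$ is $n$-truncated if and only if it is objectwise $n$-truncated. One direction follows from $\RHom(\h_{x},X)\simeq X(x)$. The other follows from (D2), because $\RHom(F,-)$ commutes with $\delta$.

\begin{lem}\label{trunc}
Let $\tau$ be an $S$-topology on $T$. If $X$ is objectwise $n$-truncated, then so is its fibrant replacement $aX$ in $SPr_{\tau}(T)$.
\end{lem}

\begin{pf}
By (D2), $\delta^{n+2}(X\to *)$ is an objectwise equivalence. By Corollary \ref{conseq} (2), $\delta^{n+2}(aX\to *)$ is then a local equivalence. Its source and target are $W$-local, so it is an objectwise equivalence, and (D2) applies again.
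\end{pf}

\begin{thm}\label{class}
The rules $\tau\mapsto SPr_{\tau}(T)$ and $M\mapsto\tau_{M}$ are mutually inverse bijections between the $S$-topologies on $T$ and the $t$-complete left exact Bousfield localizations of $SPr(T)$.
\end{thm}

\begin{pf}
By Corollary \ref{conseq}, $SPr_{\tau}(T)$ is a left exact localization. The diagonal of $\h_{R}\to\h_{x}$ is an objectwise equivalence. So by Lemma \ref{diag} this inclusion is a local equivalence if and only if it is a covering, that is, if and only if $R$ is $\tau$-covering. Thus the topology associated with $SPr_{\tau}(T)$ is $\tau$. Two points remain.

\begin{center}\textit{The model category $SPr_{\tau}(T)$ is $t$-complete}\end{center}

The functor $P_{n}=cosk_{n+1}$ on $SSet$ preserves products and receives a natural transformation $\eta$ from the identity. It can therefore be applied objectwise to pre-stacks, with structure maps
$$\uHom_{T}(y,x)\times P_{n}F(x)\longrightarrow P_{n}(\uHom_{T}(y,x)\times F(x))\longrightarrow P_{n}F(y).$$
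On Kan complexes, $P_{n}$ is the $n$-th Postnikov section. Using objectwise fibrant models, we obtain an endofunctor of $\Ho(SPr(T))$ for which $\eta P_{n}$ and $P_{n}\eta$ are invertible. It is therefore the reflection onto the objectwise $n$-truncated objects.

Let $f:F\to G$ induce bijections on morphisms into all truncated objects of $\Ho(SPr_{\tau}(T))$. Up to isomorphism, we may assume that $f$ is a morphism between objectwise fibrant pre-stacks. For every $n$-truncated $W$-local object $X$ we have
$$[aP_{n}F,X]\simeq[P_{n}F,X]\simeq[F,X],$$
and likewise for $G$. By Lemma \ref{trunc}, $aP_{n}F$ and $aP_{n}G$ are themselves $n$-truncated and $W$-local. The Yoneda lemma then shows that $aP_{n}f$ is invertible in the homotopy category. So $P_{n}f\in W$ for every $n$. Since $f$ and $P_{n}f$ induce the same maps on homotopy sheaves in degrees $\leq n$, we conclude that $f\in W$.

\begin{center}\textit{A $t$-complete left exact localization is determined by its topology}\end{center}

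Let $M$ be such a localization, with equivalences $V$, and let $W$ be the class of local equivalences for $\tau_{M}$. If $f\in V$, then all the $\delta^{n}f$ are coverings by Lemma \ref{key}. So $V\subset W$ by Lemma \ref{diag}, and every $W$-local object is $V$-local.

Let $X$ be $V$-local and $n$-truncated, and consider the local equivalence $g:X\to aX$. By Lemma \ref{trunc} its source and target are objectwise $n$-truncated. So are its homotopy fibers, and $\delta^{n+2}g$ is an objectwise equivalence by (D2). All the $\delta^{k}g$ are coverings by Lemma \ref{diag}. Applying Lemma \ref{key} for $k=n+1,\dots,0$, we find that $g\in V$. Both ends of $g$ are $V$-local, so $g$ is an objectwise equivalence. Hence $X$ is $W$-local.

Consequently every $f\in W$ induces bijections on morphisms into all truncated objects of $\Ho(M)$. As $M$ is $t$-complete, $f\in V$. Thus $V=W$, and $M=SPr_{\tau_{M}}(T)$.
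\end{pf}

\begin{cor}
A model category is Quillen equivalent to $SPr_{\tau}(T)$ for some small $S$-site $(T,\tau)$ if and only if it is $t$-complete and Quillen equivalent to a left exact Bousfield localization of some $SPr(T)$.
\end{cor}

\begin{pf}
Quillen equivalences preserve homotopy categories and mapping spaces, and hence $t$-completeness. The statement therefore follows from Theorem \ref{class}.
\end{pf}

\end{document}
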